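\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Avoiding Large Squares and Fractional Powers\\ Without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2003, Shallit determined, for every $l$, which fractional powers can be
avoided by an infinite binary word having no square $yy$ with $|y|\geq l$.
His proof depends on machine computation. We give a short proof of the
whole theorem that can be checked by hand. It assumes only the existence
of an infinite squarefree ternary word.
\end{abstract}

\section{Introduction}

The word {\tt couscous} is a {\it square}: it can be written $yy$ with $y$
nonempty. We call $|y|$ the {\it period} of the square. More generally, a
prefix of $y^\omega=yyy\cdots$ of length $e|y|$ is an {\it $e$-power}; thus
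{\tt onion} is a $\frac53$-power. A word is {\it $p$-free} if none of its
subwords is an $e$-power with $e\geq p$, and {\it $p^+$-free} if none is an
$e$-power with $e>p$. Subwords are always contiguous.

Entringer, Jackson, and Schatz \cite{EJS} found an infinite binary word whose
squares have bounded period, and Dekking \cite{Dek} found one that is also
$3$-free. Shallit \cite{Sha} determined the exact trade-off between the two
restrictions.

\begin{theorem}\label{main}
Say that an infinite binary word has {\rm type $l$} if it contains no square
of period $\geq l$.
\begin{itemize}
\item[(a)] No word has type $2$.
\item[(b)] No word of type $3$ is $3$-free.
\item[(c)] Some word of type $3$ is $3^+$-free.
\item[(d)] Some word of type $4$ is $\frac52^+$-free.
\item[(e)] No word of type $6$ is $\frac52$-free.
\item[(f)] Some word of type $7$ is $\frac73^+$-free.
\item[(g)] For every $t\geq1$, no word of type $t$ is $\frac73$-free.
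\end{itemize}
\end{theorem}

Parts (a), (b), and (g) come from \cite{EJS}, \cite{Dek}, and \cite{KS},
respectively. The difficulty lies in (d), (e), and (f). In \cite{Sha}, part
(e) rests on a search tree with $15940$ leaves, while (d) and (f) rest on
computations with uniform morphisms of lengths $1560$ and $252$.

Ochem \cite{Och} later obtained smaller morphisms, also by computer. Part (c)
follows as well from the word of Fraenkel and Simpson with only three squares
\cite{FS}; see \cite{GS} for simpler words of this kind, verified by machine.
Badkobeh and Crochemore \cite{BC} built a $\frac73^+$-free word with only
twelve squares, but two of them have period $8$, so it does not give (f).
We know of no earlier computer-free proof of (d), (e), or (f).

Our method is to describe a binary word by the lengths of its maximal
alternating blocks. One criterion for squares then serves for both the
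negative and the positive results. It reduces (e) to a few forced steps, and
it reduces (d) and (f) to inspecting six words of length at most $17$. What we
simplify is the proof; we do not claim that our morphisms are the shortest
known.

The encoding is a binary analogue of one that Shur \cite{Shu}, building on
Pansiot \cite{Pan}, used for ternary circular squarefree words, and
Lemma~\ref{crit} is the counterpart of his criterion for squares.
Synchronizing a repetition by a marker, as in Lemma~\ref{marker}, is a standard
device; see, for example, \cite{BC}. Our proof of (g) is that of Karhum\"aki
and Shallit \cite{KS}, restated in terms of blocks.

\section{Squares and block lengths}

A binary word is {\it alternating} if it contains neither $00$ nor $11$.
Cutting a binary word between every two adjacent equal letters divides it into
alternating {\it blocks}. The sequence of their lengths is the {\it code} of
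the word, and its terms are {\it entries}. For example,
$01|1010|01|10|010$ has code $24223$. Every sequence of positive integers is
the code of exactly two words, which are complements of each other.

In this section $\mathbf w$ is a binary word with an infinite code $\mathbf c$.
Observe that $\mathbf w$ has a subword with code $iVj$, where $i$ and $j$ are
single entries, if and only if $\mathbf c$ has a subword $aVb$ with $a\geq i$
and $b\geq j$.

Call a finite sequence of entries {\it positive} if it has an even number of
even entries, and {\it negative} otherwise. Two consecutive blocks start with
the same letter exactly when the first has odd length. So any two blocks start
with the same letter exactly when the code from the first, up to but not
including the second, is positive.

A {\it witness} is a subword $aVXVb$ of $\mathbf c$, where $a$ and $b$ are
entries and $V$ may be empty, such that $VX$ is positive and either
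\begin{itemize}
\item $X=x$ is one entry, with $2\leq x\leq a+b$; or
\item $X=xx'$ is two entries, with $x\leq b$ and $x'\leq a$.
\end{itemize}
Its {\it period} is the sum of the entries of $VX$.

\begin{lemma}\label{crit}
The word $\mathbf w$ contains a square $yy$ of period $p$, with $y$ not
alternating, if and only if $\mathbf c$ contains a witness of period $p$.
\end{lemma}

\begin{proof}
Suppose $yy$ occurs and $y$ has code $iVj$. Then $yy$ has code $iVXVj$, where
$X=(j,i)$ if there is a cut at the center, and $X=(j+i)$ if not. The blocks
following the first cut in each copy of $y$ start with the same letter, so $VX$
is positive. Hence $\mathbf c$ contains a witness $aVXVb$ of period $|y|$, with
$a\geq i$ and $b\geq j$.

Conversely, given a witness, choose $1\leq i\leq a$ and $1\leq j\leq b$ with
$X=(j,i)$ or $X=(j+i)$. The corresponding subword with code $iVXVj$ splits into
two halves, each with code $iVj$. Since $VX$ is positive, the halves agree at
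the letter after their first cut, so they are equal.
\end{proof}

Two simple facts cover the other repetitions we shall meet.
\begin{itemize}
\item[(F1)] If $y$ is alternating and $yy$ occurs in $\mathbf w$, then
$\mathbf c$ has an entry $\geq 2|y|$ when $|y|$ is even, and two adjacent
entries $\geq|y|$ when $|y|$ is odd.

\item[(F2)] The nonconstant words of length $8$ and period $3$ are $00100100$,
$01001001$, $10010010$, and their complements. Their codes are $1331$, $332$,
and $233$. Thus, if $\mathbf c$ has no entry $1$ and every neighbor of a $3$ is
a $2$, then $\mathbf w$ contains neither $000$, nor $111$, nor a word of length
$8$ and period $3$.
\end{itemize}

\section{Proofs of the negative results}\label{neg}

An ultimately periodic word contains arbitrarily large squares. So a
counterexample to (a), (b), or (e) has an infinite code that is not ultimately
periodic. We disregard a finite prefix of this code, so that every subword
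under discussion has as many entries to its left as we need. A word is
{\it excluded} if it cannot occur beyond such a prefix.

\begin{proof}[Proof of (a)]
Entries $\geq4$ and the word $11$ are excluded, because they give $0101$ or
$0000$, up to complement. A subword $a3b$ is a witness of period $3$ unless
$a=b=1$. But the neighbors of $131$ are at least $2$, which gives a witness
with $V=1$ and $X=3$. So only the entries $1$ and $2$ remain.

The word $222$ is excluded (take $V=X=2$). Hence $22$ would extend to $21221$,
which is excluded too (take $V=21$ and $X=2$). The code therefore ends in
$(12)^\omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of (b) and (e)]
In both cases the word is $3$-free, so the entries lie between $2$ and $5$.
Consequently $VxV$, together with its neighbors, is a witness whenever $Vx$ is
positive and $x\leq4$. This excludes
\[
242,\qquad 424,\qquad 444,\qquad 2442244,
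\]
which give periods $6$, $6$, $8$, and $12$.

In case (b), the entry $3$ gives a witness of period $3$, and $a5b$ is a
witness unless $a=b=2$. Put $m=5$. In case (e), a block of length $5$ is a
$\frac52$-power, and $a3b$ gives an $\frac83$-power unless $a=b=2$, by (F2).
Put $m=3$. In both cases the only entries are $2$, $4$, and $m$, and each $m$
lies in $2m2$. As $242$ and $444$ are excluded, each $4$ lies in $2442$.

Next we exclude $22$. In case (b), $a22b$ is a witness of period $4$. In case
(e), $222$ gives the $\frac52$-power $0110011001$ or its complement, so both
neighbors of $22$ are at least $3$. If the right neighbor is $3$, we get the
witness $a\,2\,23\,2\,b$ of period $7$; the left neighbor is treated
symmetrically. If both neighbors are $4$, we get $2442244$.

The code thus ends in a concatenation of the words $A=2m$ and $B=244$. The word
$BB$ contains $424$. The words $AAA$ and $BAB$, with the $2$ that follows them,
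equal $VmV$ for $V=2m2$ and $V=2442$, respectively. Here $Vm$ is positive and
both neighbors of $VmV$ are at least $3$, so we have a witness of period at
least $10$. With $BB$, $AAA$, and $BAB$ excluded, the code ends in
$(AAB)^\omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of (g)]
Let $\mathbf w$ be $\frac73$-free. Its blocks have length at most $4$, and all
but the first have length at least $2$. No block after the second has length
$3$, since $232$ is the code of the $\frac73$-power $1001001$. So a suffix of
$\mathbf w$ is made of blocks of even length, and equals $\mu(\mathbf w_1)$,
where $\mu$ is the morphism $0\to01$, $1\to10$. The word $\mathbf w_1$ is
$\frac73$-free, because $\mu$ sends $e$-powers to $e$-powers.

By induction, $\mathbf w$ has a suffix $\mu^n(\mathbf w_n)$ for every $n$.
Each binary word of length $4$ contains a square, so $\mathbf w_n$ does, and
$\mathbf w$ contains a square of period at least $2^n$.
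\end{proof}

\section{Proof of (c)}

By Thue's theorem \cite{Thu}, there is an infinite word over $\{0,1,2\}$ that
contains no square. From now on, $\mathbf s=s_0s_1s_2\cdots$ is any such word,
and
\[
z_0z_1z_2\cdots=s_0s_0\,s_1s_1\,s_2s_2\cdots
\]
is the result of doubling its letters.

\begin{lemma}\label{double}
If $k\geq2$ is even, then $z_n=z_{n+k}$ cannot hold for $k-1$ consecutive
values of $n$.
\end{lemma}

\begin{proof}
Taking every other one of these values would give $s_t=s_{t+k/2}$ for $k/2$
consecutive values of $t$, and hence a square in $\mathbf s$.
\end{proof}

Define a morphism by $f(i)=0(01)^{i+1}1(10)^{i+1}$ for $i=0,1,2$. The code of
$f(\mathbf s)$ is
\[
1,\ 2z_0+2,\ 1,\ 2z_1+2,\ 1,\ 2z_2+2,\ \ldots
\]

\begin{theorem}
The word $f(\mathbf s)$ has type $3$ and is $3^+$-free.
\end{theorem}

\begin{proof}
Suppose $aVXVb$ is a witness. If $V$ is empty, positivity forces $X=1$, which
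is not allowed. Otherwise $|VX|=2k$ for some $k$, since odd and even entries
alternate, and positivity makes $k$ even. As $|V|\geq2k-2$, the word $V$
contains $k-1$ successive even entries. This contradicts Lemma~\ref{double}.

So $y$ is alternating in every square $yy$, and (F1) gives $|y|\leq2$. A power
of exponent greater than $3$ would therefore contain $0000$, $1111$, or an
alternating word of length $7$. The first two are squares of non-alternating
words, and the last is longer than any block.
\end{proof}

\section{Proof of (d)}

The words for (d) and (f) both have a code of the form
\begin{equation}\label{form}
(mU_{z_0}m2)\,(mU_{z_1}m2)\,(mU_{z_2}m2)\cdots .
\end{equation}
The word starting with $0$ that has this code is the image of $\mathbf s$ under
a morphism: send $i$ to the word starting with $0$ whose code is $(mU_im2)^2$.
We first show that it is enough to examine each $U_i$ separately.

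\begin{lemma}\label{marker}
Let $m\in\{3,5\}$. Let $U_0,U_1,U_2$ be distinct positive words with no entry
$m$, each beginning and ending with $2$, but neither beginning nor ending with
$22$. Suppose each has length at least $5$, except that $2442$ is allowed when
$m=3$. Then every witness in \eqref{form} is either $232$ or a subword of some
$mU_im$.
\end{lemma}

\begin{proof}
Call the words between successive $m$'s {\it gaps}. They are
$U_{z_0},2,U_{z_1},2,\ldots$. Let $aVXVb$ be a witness. No two $m$'s are
adjacent, so $X$ contains at most one.

\medskip
Case 1: $V$ contains $m$. Let $r$ be the number of $m$'s in $VX$. Write
$V=V'mV''$, using any occurrence of $m$. The stretch $mV''XV'$, which runs from
this $m$ up to its copy in the second $V$, is a rearrangement of $VX$. It is
therefore positive, and consists of $r$ entries $m$ and $r$ gaps. Moreover, $V$
contains at least $r-1$ entries $m$. These enclose at least $r-2$ consecutive
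gaps, each equal to the gap $r$ places later.

If $r=2k$, the stretch contains $k$ positive gaps and $k$ gaps $2$, so $k$ is
even. Among $2k-2$ consecutive gaps, $k-1$ have the form $U_{z_n}$. Thus
$z_n=z_{n+k}$ for $k-1$ consecutive $n$, contrary to Lemma~\ref{double}.

If $r\geq3$ is odd, then some $U_i$ equals the gap $2$, which is false.

If $r=1$, then $V''XV'$ is a positive gap, so it is some $U_i$. The first $V'$
and the second $V''$ lie in the neighboring gaps $2$, so $|V'|,|V''|\leq1$ and
$|U_i|\leq4$. This forces $m=3$, $U_i=2442$, $V=232$, and $X=44$. But then
$a=3$, whereas a witness requires $a\geq4$.

\medskip
Case 2: $X$ contains $m$, but $V$ does not. Then $X$ is $m$, $2m$, or $m2$.
This $m$ borders a gap $2$, so $V$ is empty or $V=2$. If $V=2$, positivity
rules out $X=m$, and then $VXV$ contains $22m$ or $m22$, neither of which
occurs. So $V$ is empty, and positivity gives $X=m$. Now $a=b=2$, so $m\leq4$
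and the witness is $232$.

\medskip
Case 3: $VXV$ does not contain $m$. Then it lies in a gap, which is not $2$
because $VX$ is positive. Hence $aVXVb$ lies in some $mU_im$.
\end{proof}

Put $R=23232$, and let $g$ be the morphism given by $m=5$ and
\begin{align*}
U_0&=R\,44\,R,\\
U_1&=232\,44\,R\,44\,R,\\
U_2&=R\,44\,R\,44\,232.
\end{align*}
These words have $8$, $12$, and $12$ even entries, and Lemma~\ref{marker}
applies to them.

\begin{theorem}
The word $g(\mathbf s)$ has type $4$ and is $\frac52^+$-free.
\end{theorem}

\begin{proof}
We show that $232$ is the only witness $aVXVb$ in $5U_i5$. Each $U_i$ is a
subword of $(R44)^\omega$ of length at most $17$. The word $R44$ is negative
and has length $7$, and each of $24$, $44$, $42$ occurs once per period. If $V$
contained one of them, then $|VX|$ would be a multiple of $7$, and by
positivity a multiple of $14$. This would give $|VXV|\geq26$. Also $V\neq4$,
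since no two $4$'s are at distance $2$ or $3$. So $V$ contains no $4$, and
three possibilities remain.
\begin{itemize}
\item $V$ is empty. By positivity $X$ is $3$, $24$, $42$, or $44$, and $aXb$ is
$232$, $3244$, $4423$, or $2442$, respectively. Only the first is a witness.

\item $V$ is nonempty and $X$ contains no $4$. Then $VXV$ lies in $R$, where
$2$ and $3$ alternate. So $|VX|$ is even, and by positivity a multiple of $4$.
This gives $|VXV|\geq6>|R|$.

\item $V$ is nonempty and $X$ contains a $4$. The $4$'s come in pairs, so
$X=44$. Then $V$ is a positive prefix of $R$ ending in $2$, so $V=232$. Every
$44$ has a full copy of $R$ on at least one side, so $a=3$ or $b=3$. But a
witness requires $a,b\geq4$.
\end{itemize}

By Lemmas~\ref{crit} and~\ref{marker}, a square $yy$ with $y$ not alternating
has period $3$. If $y$ is alternating, then $|y|\leq3$ by (F1), since all
entries are at most $5$ and $55$ does not occur. So $g(\mathbf s)$ has type
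$4$.

A power of exponent greater than $\frac52$ must now have period $1$, $2$, or
$3$. It contains $000$, $111$, an alternating word of length $6$, or a word of
length $8$ and period $3$. All of these are ruled out by (F2) and the bound $5$
on the entries.
\end{proof}

Section~\ref{neg} explains the choice of the $U_i$. In the proof of (e), where
blocks of length $5$ are forbidden, the code is forced to end in
$(R44)^\omega$. The code of $g(\mathbf s)$ follows this forced pattern, and
interrupts it with $525$ before a large square can form.

\section{Proof of (f)}

Let $h$ be the morphism obtained from \eqref{form} with $m=3$ and
\[
U_0=2442,\qquad U_1=242242,\qquad U_2=2442442442.
\]
These words also satisfy the hypotheses of Lemma~\ref{marker}. The code of
$h(\mathbf s)$ has entries $2$, $3$, and $4$. Every neighbor of a $3$ is a $2$,
and none of $222$, $444$, $2424$, $4242$ occurs.

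\begin{theorem}
The word $h(\mathbf s)$ has type $7$ and is $\frac73^+$-free.
\end{theorem}

\begin{proof}
Let $aVXVb$ be a witness in $3U_i3$. All entries of $VX$ are even, so $|VX|$ is
even. Each $U_i$ is a prefix of $(244)^\omega$ or $(242)^\omega$, in which two
consecutive entries determine their position modulo $3$.

If $|V|\geq2$, it follows that $6$ divides $|VX|$, so $|VXV|\geq10$. This forces
$VXV=U_2$, $X=44$, and $a=3$, whereas a witness requires $a\geq4$. Hence
$|V|\leq1$ and $|VX|=2$. If $VX=44$, the witness contains $444$, whether or not
$V$ is empty. So its period is at most $6$. By (F1), squares of alternating
words have period at most $3$. Lemmas~\ref{crit} and~\ref{marker} now show that
$h(\mathbf s)$ has type $7$.

Suppose $h(\mathbf s)$ contains a prefix $u$ of $y^\omega$ with
$|u|>\frac73|y|$. Then $|y|\leq6$. The cases $|y|\leq3$ are ruled out by (F2)
and the bound $4$ on the entries. So $y$ is not alternating, and the code of
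$y^\omega$ is $i(VX)^\omega$, in the notation of the proof of Lemma~\ref{crit}.
The positive subwords of our code with sum $4$, $5$, or $6$ are $22$, $24$, and
$42$.

If $VX=22$, then $u$ has at most two interior blocks, since $222$ does not
occur. So $|u|\leq8<\frac73\cdot4$. If $VX$ is $24$ or $42$, we use the absence
of $2424$ and $4242$. The interior blocks of $u$ have code $424$ or $242$, or
there are at most two of them. Accordingly, $|u|$ is at most $2+10+2$, or
$3+8+3$, or $4+6+4$. In each case $|u|\leq14=\frac73\cdot6$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
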